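\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\afk}{\mathfrak a}
\newcommand{\dfk}{\mathfrak d}
\newcommand{\efk}{\mathfrak e}
\newcommand{\mfk}{\mathfrak m}
\newcommand{\nfk}{\mathfrak n}
\newcommand{\pfk}{\mathfrak p}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\sT}{\mathscr T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

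\title{Optimal Sturm-type bounds for harmonic cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least degree up to which Fourier coefficients determine a harmonic cochain of level $\nfk\in\FF_q[\theta]$. We show that its excess over $\deg\nfk$ is exactly a covering invariant of Jacobsthal type. If $\nfk$ has $t$ prime factors, this excess lies between $(1-o(1))\log_q t$ and $(2+o(1))\log_q t$, and the same holds for cuspidal cochains. The bound predicted by Armana and Wei was linear in $t$. For almost all levels we determine the optimal bound up to an additive constant, and for levels without small prime factors we give it in closed form. In particular, the literal analogue of Sturm's theorem is false. We give applications to the new subspace and to Hecke algebras.
\end{abstract}

\maketitle

\section*{Introduction}

By Sturm's theorem \cite{St}, a modular form of weight $k$ for $\Gamma_0(N)$ is determined by its Fourier coefficients of index at most $\frac{k}{12}[\mathrm{SL}_2(\ZZ):\Gamma_0(N)]$. This paper concerns the corresponding question for harmonic cochains, the function field counterparts of forms of weight $2$.

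Let $A:=\FF_q[\theta]$, and let $A_+$ consist of its monic elements. For $\nfk\in A_+$, write $t=t(\nfk)$ for the number of distinct prime factors of $\nfk$, and put $|\nfk|:=q^{\deg\nfk}$ and $\kappa(\nfk):=[\GL_2(A):\Gamma_0(\nfk)]$. Let $\Hcal(\nfk)$ be the space of $\CC$-valued harmonic cochains invariant under $\Gamma_0(\nfk)$, and $\Hcal_0(\nfk)$ its cuspidal subspace. The \emph{optimal Sturm bound} $b(\nfk)$ is the least integer $B\ge0$ such that every $f\in\Hcal(\nfk)$ is determined by the Fourier coefficients $c_\mfk(f)$ with $\mfk\in A_+$ and $\deg\mfk\le B$. We define $b_0(\nfk)$ in the same way for $\Hcal_0(\nfk)$.

Armana and Wei \cite{AW} proved that $b(\nfk)\le\deg\nfk-1+2\tau(\nfk)$ for a certain combinatorial quantity $\tau(\nfk)$, which they evaluated when $t\le2q$. Their explicit bound for a general level of degree at least $2$ is $2\deg\nfk-3$. Computations led them to predict an estimate for $\tau(\nfk)$ which would give
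\begin{equation}\label{eq:pred}
b(\nfk)\le\deg\nfk-1+2\lfloor (t-1)/q\rfloor .
\end{equation}

\subsection{Harmonic cochains of arbitrary level}

We show that the true order of the second term is $\log t$, at every level. Implied constants may depend on $q$ and on the parameters $\eps,\delta$, but never on $\nfk$.

\begin{thm}\label{thm:A}
Let $\eps>0$. For every $\nfk\in A_+$ with $t\ge q+2$,
$$\log_q\Big(\kappa(\nfk)\frac{t}{\log t}\Big)-O(1)\ \le\ b_0(\nfk)\ \le\ b(\nfk)\ \le\ \deg\nfk+(2+\eps)\log_q t+O(1).$$
Moreover, $b(\nfk)\le\deg\nfk-1+10\lfloor\log_q\deg\nfk\rfloor$ for every $q$ and every $\nfk\ne1$.
\end{thm}

Since $\kappa(\nfk)\ge|\nfk|$, the lower bound is at least $\deg\nfk+(1-o(1))\log_qt$. It also shows that, whatever the constant $C$, the first $C\kappa(\nfk)$ coefficients fail to determine cuspidal cochains once $t$ is large. The next result says that the lower bound is the correct answer unless $\nfk$ has unusually many small prime factors.

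\begin{thm}\label{thm:B}
Let $0<\delta<1/2$. Suppose that $t\ge q+2$ and
\begin{equation}\label{eq:hyp}
\sum_{\pfk\mid\nfk,\ |\pfk|>t^{1/2-\delta}}\frac1{|\pfk|}\le t^{-\delta}.
\end{equation}
Then both $b_0(\nfk)$ and $b(\nfk)$ are equal to
$$\log_q\Big(\kappa(\nfk)\frac{t}{\log t}\Big)+O(1).$$
For $\delta=1/5$, the proportion of levels of degree $n$ satisfying these hypotheses tends to $1$ as $n\to\infty$.
\end{thm}

These estimates come from an exact formula. It involves an integer $J(\nfk)$ (Definition~\ref{def:J}) that depends only on the set of prime factors of $\nfk$. For $k\ge0$ put
$$N(k):=(k+1)q^{k+1}-kq^k+1.$$

\begin{thm}\label{thm:C}
Let $\nfk\in A_+$ with $t\ge2$.
\begin{enumerate}
\item We have $b(\nfk)=\deg\nfk+J(\nfk)$. In particular $b(\nfk)=\deg\nfk-1$ if $t\le q$, and $b(\nfk)=\deg\nfk$ if $q<t<2q$.
\item Let $t\ge q+2$, and define $k$ by $N(k)\le t<N(k+1)$. Then $b_0(\nfk)\ge\deg\nfk+k$. If all prime factors of $\nfk$ have degree greater than $2k+2$, then
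$$b_0(\nfk)=b(\nfk)=\deg\nfk+k.$$
\end{enumerate}
\end{thm}

\begin{rem}
For levels violating \eqref{eq:hyp}, such as the product of all primes up to a given degree, we do not determine the coefficient of $\log_qt$. It lies between $1$ and $2$. The value $2$ is the limit of the linear sieve, and the same gap between exponents occurs in Jacobsthal's problem for integers \cite{Iw1,OA}.
\end{rem}

\subsection{The new subspace and the Hecke algebra}

For new cochains only the repeated prime factors matter. Let $\nfk^*$ be the product of the primes whose square divides $\nfk$.

\begin{thm}\label{thm:D}
A new cochain $f\in\Hcal_0(\nfk)$ vanishes if $c_\mfk(f)=0$ whenever $\deg\mfk\le\deg\nfk+J(\nfk^*)$. In particular, the bound $\deg\nfk-2$ suffices if $t(\nfk^*)\le1$.
\end{thm}

\begin{cor}\label{cor:E}
Let $B\ge0$. The Hecke operators $T_\mfk$ with $\deg\mfk\le B$ span the Hecke algebra of $\Hcal(\nfk)$ over $\CC$ if and only if $B\ge b(\nfk)$. The same holds for $\Hcal_0(\nfk)$ and $b_0(\nfk)$.
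\end{cor}

\subsection{Review of earlier work}

Gekeler \cite{Ge} treated levels of degree $3$. Tan and Rockmore \cite{TR} gave bounds for normalized eigenforms, namely $5\deg\nfk+5$ in general and $\deg\nfk-2$ for square-free $\nfk$. The bounds of \cite{AW} are, to our knowledge, the best previously available for the full spaces. For new cochains, \cite{AW} obtains $\deg\nfk-2$ when $\nfk$ is a prime power, is square-free, or is the square of a prime times a prime of degree one. Each of these levels has $t(\nfk^*)\le1$.

We take two ideas from \cite{AW}. One is to apply the Atkin--Lehner involution and look for small $x,y$ with $cx+dy$ prime to $\nfk$. The other is to regard vanishing coefficients as deleting edges of the quotient graph. Lemma~\ref{lem:dict} restates them. The new step is to work along a whole line of the tree, rather than at a single edge. This makes the criterion exact and explains the factor $1/\log t$. It also lets us move to a part of the line where a sieve in two variables is accurate.

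The use of the linear sieve follows Iwaniec's treatment of Jacobsthal's problem \cite{Iw1}. The greedy covering in Section~\ref{sec:lower} is familiar from the Erd\H{o}s--Rankin construction, and the explicit bound adapts Selberg's lower bound sieve \cite{Sel}. In related settings, Martin \cite{Ma} bounds generators of Bianchi groups through a function of Jacobsthal type, and Zhang \cite{Zh} relates the Ford domain of $\Gamma_0(N)$ to the prime factors of $N$.

\subsection{Content}

Section~\ref{sec:pre} introduces heights on the tree, and Section~\ref{sec:cov} the invariant $J(\nfk)$. The exact formula is proved in Section~\ref{sec:har}. Section~\ref{sec:bounds} completes the proofs of Theorems~\ref{thm:A}--\ref{thm:C}. Theorem~\ref{thm:D} and Corollary~\ref{cor:E} are proved in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Put $K:=\FF_q(\theta)$, $\pi:=\theta^{-1}$, $K_\infty:=\FF_q(\!(\pi)\!)$ and $\Gamma:=\GL_2(A)$. We extend $\deg$ to $K_\infty$. Gothic letters denote monic polynomials, and $\pfk$ is always prime. We write $\mu$ and $\varphi$ for the M\"obius and Euler functions. We shall use the standard facts
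$$\sum_{\deg\pfk=j}\frac1{|\pfk|}\le\frac1j,\qquad \prod_\pfk(1-|\pfk|^{-2})=1-\frac1q,\qquad \sum_{\deg\afk=j}\varphi(\afk)=q^{2j}-q^{2j-1}\quad(j\ge1).$$
Let
$$\rho(\nfk):=\prod_{\pfk\mid\nfk}(1+|\pfk|^{-1})^{-1}=|\nfk|/\kappa(\nfk).$$
Separating the primes with $|\pfk|\le t$ from the others gives $\rho(\nfk)\gg1/\log t$ for $t\ge2$.

\subsection{Bruhat--Tits tree}

Let $\sT$ be the tree with vertex set $\GL_2(K_\infty)/K_\infty^\times\GL_2(\FF_q[\![\pi]\!])$. Paths never backtrack. A \emph{segment} is a finite path, and a \emph{line} is a path infinite in both directions. For $r\in\ZZ$ let $v_r$ be the class of $\operatorname{diag}(\theta^r,1)$. These vertices form a line $\Lambda_0$.

We recall the reduction theory of $\Gamma$ from \cite[II.1.6]{Se}. Each vertex is $\Gamma$-equivalent to exactly one $v_r$ with $r\ge0$, and we call $r$ its \emph{type}. The stabilizer of $v_0$ is $\GL_2(\FF_q)$, which permutes the neighbours of $v_0$ transitively. For $r\ge1$ the stabilizer of $v_r$ acts on $\PP^1(K)$ by the maps $x\mapsto\alpha x+\beta$ with $\alpha\in\FF_q^\times$, $\beta\in A$ and $\deg\beta\le r$. A vertex of type $r\ge1$ has one neighbour of type $r+1$ and $q$ neighbours of type $r-1$. So once the type decreases along a line, it keeps decreasing until it reaches $0$. In particular every line contains a vertex of type $0$.

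\subsection{Heights}

For a nonzero column vector $\bx=(x,y)$ put $\deg\bx:=\max(\deg x,\deg y)$. If the vertex $w$ is the class of $g$, set
$$h_w(\bx):=2\deg(g^{-1}\bx)+\deg\det g .$$
This does not depend on the choice of $g$. For $\sigma\in\GL_2(K_\infty)$ we have
\begin{equation}\label{eq:h}
h_{\sigma w}(\sigma\bx)=h_w(\bx)+\deg\det\sigma,\qquad h_{v_r}(x,y)=\max(2\deg x-r,\ 2\deg y+r).
\end{equation}
A \emph{point} is an element $\xi=x/y$ of $\PP^1(K)$. We define $h_w(\xi)$ and $\det(\xi,\xi')$ by using coprime $x,y\in A$. For an edge, segment or line $S$, let $h_S(\xi)$ be the infimum of $h_w(\xi)$ over the vertices $w$ of $S$.

\begin{lem}\label{lem:h}
\begin{enumerate}
\item At each vertex, the height of $\xi$ drops by $1$ along one edge and rises by $1$ along all the others. Thus, along a path, it never drops after rising.
\item If $\xi\ne\xi'$, then $2\deg\det(\xi,\xi')\le h_w(\xi)+h_{w'}(\xi')+d(w,w')$, where $d$ is the distance in $\sT$.
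\item At a vertex $w$ of type $r$ all heights are congruent to $r$ modulo $2$. For $k\equiv r\bmod2$, the number of points with $h_w(\xi)\le k$ is $0$ if $k<-r$, is $1$ if $-r\le k<r$, and is $q^{k+1}+1$ if $k\ge r$.
\item Let $k\ge0$, and let $S$ be either $\Lambda_0$ or a segment of length $2k$ whose midpoint has type $0$. Exactly $N(k)$ points satisfy $h_S(\xi)\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Using $\Gamma$, we may take $\xi=\infty$. Its height at the class of $\left(\begin{smallmatrix}\pi^r&u\\0&1\end{smallmatrix}\right)$ is $r$. This vertex has one neighbour with exponent $r-1$ and $q$ with exponent $r+1$.

(2) For $w=w'$, apply $\deg\det(\bx,\bx')\le\deg\bx+\deg\bx'$ to the vectors multiplied by $g^{-1}$. The general case follows from (1).

(3) Take $w=v_r$. By \eqref{eq:h}, the point $\infty$ has height $-r$ and the other points have height at least $r$. For $k\ge r$ the number of the latter with height at most $k$ is
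$$\sum_{y\in A_+,\ \deg y\le(k-r)/2}q^{(k+r)/2+1}\frac{\varphi(y)}{|y|}=q^{k+1}.$$

(4) Let the segment be $w_{-k},\dots,w_k$. The type of $w_j$ is at most $|j|$ and has the parity of $j$. If $h_S(\xi)\le k$, the indices $j$ with $h_{w_j}(\xi)\le k$ form an interval whose two ends have the parity of $k$. The sum of $(-1)^{k-j}$ over this interval is $1$. Summing over $\xi$ and using (3), we find $(k+1)(q^{k+1}+1)-k(q^k+1)=N(k)$ points.

On $\Lambda_0$, a point $x/y\ne0,\infty$ has minimal height $\deg x+\deg y$, attained at $v_{\deg x-\deg y}$. So $\Lambda_0$ gives the same points as the segment $v_{-k},\dots,v_k$.
\end{proof}

\section{Coverings by congruence classes}\label{sec:cov}

Let $a\in\PP^1(A/\nfk)$, with image $a_\pfk\in\PP^1(A/\pfk)$ for $\pfk\mid\nfk$. We say that $\pfk$ \emph{covers} the point $\xi$ if $\xi$ reduces to $a_\pfk$ modulo $\pfk$. A point covered by no prime factor of $\nfk$ is \emph{free}. These notions are compatible with the simultaneous action of $\Gamma$ on $a$ and $\xi$. A prime that covers both $\xi$ and $\xi'$ divides $\det(\xi,\xi')$.

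\begin{defn}\label{def:J}
An edge or a line $S$ is \emph{$k$-covered} by $a$ if no point with $h_S(\xi)\le k$ is free. Let $J(\nfk)$ be the supremum of the integers $k$ such that some line is $k$-covered by some $a\in\PP^1(A/\nfk)$.
\end{defn}

Proposition~\ref{prop:explicit} shows directly that $J(\nfk)$ is finite.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item Let $k\ge0$. If $t\ge N(k)$, then $J(\nfk)\ge k$. The converse holds if all prime factors of $\nfk$ have degree greater than $2k$.
\item $J(\nfk)$ equals $-2$ if $t\le1$, equals $-1$ if $2\le t\le q$, and equals $0$ if $q<t<2q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t\ge N(k)$, use one prime for each point with $h_{\Lambda_0}(\xi)\le k$. Conversely, every line contains a segment as in Lemma~\ref{lem:h}(4). Any two of its $N(k)$ points have a determinant of degree at most $2k$, by Lemma~\ref{lem:h}(2). So a prime of larger degree covers at most one of them.

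(2) A line with types $\dots,0,1,0,1,\dots$ has no point of height at most $-2$, so $J(\nfk)\ge-2$. On any line, take a vertex $w$ of type $0$. Each of its two neighbours on the line has a unique point of height $-1$; call these $\xi_+$ and $\xi_-$. They are distinct by Lemma~\ref{lem:h}(1), and both have height $0$ at $w$. Hence
\begin{equation}\label{eq:pm}
\text{no prime covers both $\xi_+$ and $\xi_-$.}
\end{equation}
Thus $J(\nfk)\ge-1$ forces $t\ge2$. For the converse, take $\Lambda_0$ and cover $0$ and $\infty$. By (1), $J(\nfk)\ge0$ if and only if $t\ge q+1$.

Finally suppose $J(\nfk)\ge1$. We may assume that the line passes through $v_1$. Then $\infty$ and the $q^2$ polynomials of degree at most $1$ are covered. A prime covering $\infty$ covers none of these polynomials, and a prime of degree at least $2$ covers at most one. The remaining $s\le q$ primes of degree $1$ cover pairwise non-parallel affine lines of $\FF_q^2$, whose union has at most $s(q-1)+1$ elements. Hence $q^2\le s(q-1)+1+(t-1-s)$, and so $t\ge q^2-q(q-2)=2q$.
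\end{proof}

We next count covered points. Fix a vertex $w$, and let $L\subset A^2$ be an $A$-submodule of index $q^D$. We can write $L=\sigma A^2$ with $\sigma^{-1}w=v_r$ for some $r\ge0$. By \eqref{eq:h}, the columns $\bb_1,\bb_2$ of $\sigma$ satisfy
\begin{equation}\label{eq:red}
h_w(x\bb_1+y\bb_2)=\max(2\deg x+\eta_1,\ 2\deg y+\eta_2),\qquad \eta_1\le\eta_2,\quad \eta_1+\eta_2=2D,
\end{equation}
with $\eta_1=D-r$ and $\eta_2=D+r$. So $\eta_1,\eta_2$ are the successive minima of $h_w$ on $L$.

For square-free $\dfk\mid\nfk$, let $L_\dfk$ be the module of vectors that lie in the line $a_\pfk$ modulo each $\pfk\mid\dfk$. Its index is $|\dfk|$, and we write $\eta_i(\dfk)$ for its minima. Let $Z_\dfk(k)$ be the number of points with $h_w(\xi)\le k$ that are covered by every prime factor of $\dfk$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item $Z_\dfk(k)\le1+q^{k+2}/|\dfk|$.
\item If $w$ has type $r$, $k\equiv r\bmod 2$ and $k\ge\max(1,r,\deg\dfk)$, then
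$$Z_\dfk(k)=\frac{q^{k+1}}{\kappa(\dfk)}+O\Big(\frac{q^k}{|\dfk|}\,k\,2^{t(\dfk)}q^{(\eta_2(\dfk)-k)/2}\Big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k<\eta_2(\dfk)$, the vectors of $L_\dfk$ of height at most $k$ are proportional. Otherwise there are at most $q^{k+2}/|\dfk|$ of them, by \eqref{eq:red}.

(2) For any $L$ put $\alpha_i:=(k-\eta_i)/2+1$. Then $L$ has $q^{\max(\alpha_1,0)+\max(\alpha_2,0)}-1$ nonzero vectors of height at most $k$. This differs from $q^{\alpha_1+\alpha_2}=q^{k+2}/[A^2:L]$ by at most $q^{\alpha_1}$.

By M\"obius inversion, $(q-1)Z_\dfk(k)$ is the sum of these counts for the modules $L_\dfk\cap\efk A^2$, weighted by $\mu(\efk)$. Write a square-free $\efk$ as $\efk_1\efk_2$, with $\efk_1\mid\dfk$ and $\efk_2$ prime to $\dfk$. The module has index $|\dfk\efk_1\efk_2^2|$, so the main terms add up to
$$\frac{q^{k+2}}{|\dfk|}\prod_{\pfk\mid\dfk}(1-|\pfk|^{-1})\prod_{\pfk\nmid\dfk}(1-|\pfk|^{-2})=(q-1)\frac{q^{k+1}}{\kappa(\dfk)}.$$
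The module lies in $\efk_2L_\dfk$, so its error term is at most $q^{(k-\eta_1(\dfk))/2+1}/|\efk_2|$. The errors with $\deg\efk_2\le k$ therefore total $O(k2^{t(\dfk)}q^{(k-\eta_1(\dfk))/2})$. This is the stated error, because $\eta_1(\dfk)+\eta_2(\dfk)=2\deg\dfk$.

For $\deg\efk_2>k$ the count is zero, since heights on $A^2$ are at least $-r\ge-k$. The corresponding main terms total $O(2^{t(\dfk)})$, which is absorbed because $\eta_1(\dfk)\le\deg\dfk\le k$.
\end{proof}

\section{Harmonic cochains and Fourier expansion}\label{sec:har}

\subsection{Vanishing of Fourier coefficients}

A \emph{flow} on a graph is a $\CC$-valued function on the oriented edges that changes sign with the orientation and sums to zero over the edges leaving each vertex. A \emph{harmonic cochain} is a flow on $\sT$. An element of $\Hcal(\nfk)$ is \emph{cuspidal} if its support is finite modulo $\Gamma_0(\nfk)$.

Let $e(r,u)$ be the edge from the class of $\left(\begin{smallmatrix}\pi^r&u\\0&1\end{smallmatrix}\right)$ to that of $\left(\begin{smallmatrix}\pi^{r-1}&u\\0&1\end{smallmatrix}\right)$. Up to orientation every edge has this form, and $h_{e(r,u)}(\infty)=r-1$. The Fourier expansion of $f\in\Hcal(\nfk)$ is \cite[\S3.2]{AW}
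\begin{equation}\label{eq:F}
f(e(r,u))=q^{2-r}\Big(c_0(f)+\sum_{\deg\mfk\le r-2}c_\mfk(f)\sum_{\alpha\in\FF_q^\times}\psi(\alpha\mfk u)\Big),
\end{equation}
where $\psi$ is an additive character of $K_\infty$ for which $A$ is self-dual. One has $c_0(f)=0$ if $f$ is cuspidal. One also has $c_0(f)=0$ if $c_\mfk(f)=0$ for all $\mfk$ with $\deg\mfk<\deg\nfk$ \cite[\S4.2]{AW}.

The group $\Gamma$ is transitive on $\PP^1(A/\nfk)$, and $\Gamma_0(\nfk)$ is the stabilizer of $\infty$. Writing $\Gamma_a$ for the stabilizer of $a$, we therefore have, for every $a$,
$$\Gcal(\nfk):=\Gamma\backslash\big(\sT\times\PP^1(A/\nfk)\big)=\Gamma_a\backslash\sT.$$
We call the edge $[e,a]$ of this graph $k$-covered if $e$ is $k$-covered by $a$.

The matrix $W:=\left(\begin{smallmatrix}0&-1\\\nfk&0\end{smallmatrix}\right)$ normalizes $\Gamma_0(\nfk)$. For $f\in\Hcal(\nfk)$ and $a=\gamma\infty$ with $\gamma\in\Gamma$, we may thus define
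$$F_a(e):=f(W\gamma^{-1}e),\qquad \phi_f([e,a]):=F_a(e)/\#\operatorname{Stab}_{\Gamma_a}(e).$$
The orbit--stabilizer formula at each vertex shows that $f\mapsto\phi_f$ is an isomorphism from $\Hcal(\nfk)$ onto the space of flows on $\Gcal(\nfk)$. Cuspidal cochains correspond to flows of finite support.

\begin{lem}\label{lem:dict}
Let $k\in\ZZ$. The flow $\phi_f$ is supported on $k$-covered edges if and only if $c_0(f)=0$ and $c_\mfk(f)=0$ whenever $\deg\mfk<\deg\nfk+k$.
\end{lem}

\begin{proof}
By \eqref{eq:F}, these coefficients vanish exactly when $f$ vanishes on all edges with $h_e(\infty)\le\deg\nfk+k$. By \eqref{eq:h}, $h_{We}(\infty)=h_e(0)+\deg\nfk$. So the condition says that $F_\infty(e)=0$ whenever $h_e(0)\le k$. Now $F_\infty$ is invariant under $\Gamma_0(\nfk)$, and the orbit of $0$ under this group consists of the points $x/y$ with $y$ prime to $\nfk$. These are exactly the free points for $a=\infty$.
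\end{proof}

\subsection{The exact formula}

\begin{prop}\label{prop:exact}
For $\nfk\ne1$ we have $b(\nfk)\le\deg\nfk+\max(J(\nfk),-1)$, with equality if $t\ge2$.
\end{prop}

\begin{proof}
Put $k:=\max(J(\nfk),-1)+1$. Suppose that $f\ne0$ and that $c_\mfk(f)=0$ for $\deg\mfk<\deg\nfk+k$. Then $c_0(f)=0$, so every edge in the support of $F_\infty$ is $k$-covered. By harmonicity, an edge of the support can be continued within the support at both ends. This produces a $k$-covered line, contrary to $k>J(\nfk)$.

Conversely, let $\Lambda$ be $k$-covered by $a$, with $k\ge-1$. By Lemma~\ref{lem:dict}, a nonzero flow on the $k$-covered edges of $\Gcal(\nfk)$ will give $b(\nfk)\ge\deg\nfk+k$. The difficulty is that $\Lambda$ may \emph{fold} at a vertex $w$, meaning that its two edges at $w$ have the same image in $\Gcal(\nfk)$. In that case some non-scalar $\gamma\in\Gamma_a$ fixes $w$ and carries one of these edges to the other.

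Such a vertex cannot have type $0$. Otherwise $\gamma$ would carry one of $\xi_\pm$ to the other. Both are covered, as $k\ge-1$, and they would be covered by the same primes, against \eqref{eq:pm}.

So, after moving $(\Lambda,a)$ by $\Gamma$, we have $w=v_r$ with $r\ge1$, and $\gamma$ acts as $x\mapsto\alpha x+\beta$ with $\deg\beta\le r$. We claim that some $x\in A$ with $\deg x\le r$ is free.
\begin{itemize}
\item If $\alpha=1$, then $\beta\ne0$, and each $\pfk$ with $a_\pfk\ne\infty$ divides $\beta$. The Chinese remainder theorem provides $x$.
\item If $\alpha\ne1$, each $a_\pfk$ is either $\infty$ or the class of $x_0:=\beta/(1-\alpha)$. Take $x=x_0+1$.
\end{itemize}
Since $h_{v_r}(x)=r$, it follows that $r>k$. On the ray $v_r,v_{r+1},\dots$, the only point of height at most $k$ is then $\infty$, and it is covered because $h_{v_r}(\infty)=-r\le k$. So all edges of this ray are $k$-covered. Its first edge has a different image from the folded pair, since both folded edges lead to type $r-1$.

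Add the image of such a ray to the image of $\Lambda$ for every fold. We obtain a subgraph of $\Gcal(\nfk)$, made of $k$-covered edges, in which each vertex lies on at least two edges. It contains a cycle or a two-way infinite simple path, and the unit flow along it is the required flow.
\end{proof}

Together with Lemma~\ref{lem:J}(2), this proves Theorem~\ref{thm:C}(1).

\begin{rem}
For $q=3$ and $\deg\nfk\in\{7,8\}$ we have $t\le5$, so $b_0(\nfk)\le\deg\nfk$. The two corresponding entries in the table of optimal bounds in \cite[\S4.1.3]{AW} are therefore too large. The count in Lemma~\ref{lem:J}(2) also gives $\ell(\nfk)\le2$ in the notation of \cite{AW}, so the cuspidal bound proved there leads to the same conclusion.
\end{rem}

\section{Size of the optimal Sturm bound}\label{sec:bounds}

\subsection{Lower bounds in the cuspidal case}\label{sec:lower}

Cusp forms arise from two lines that have the same ends in $\Gcal(\nfk)$.

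\begin{lem}\label{lem:cusp}
Let $k\ge0$ and $\nfk=\nfk_1\nfk_2$ with coprime factors. Let $a\ne a'$ in $\PP^1(A/\nfk)$ agree modulo $\nfk_1$, and let both reduce to elements of $(A/\nfk_2)^\times$ modulo $\nfk_2$. Suppose that $\Lambda_0$ is $k$-covered by each of them, and that every point of $\PP^1(\FF_q)$ is covered by a prime factor of $\nfk_1$. Then $b_0(\nfk)\ge\deg\nfk+k$.
\end{lem}

\begin{proof}
Let $e_r$ be the edge from $v_r$ to $v_{r+1}$. The locally finite chain
$$\phi:=\sum_{r\in\ZZ}\big([e_r,a]-[e_r,a']\big)$$
defines a flow on $\Gcal(\nfk)$ supported on $k$-covered edges.

Choose $\beta\equiv0\bmod\nfk_1$ with $\beta\equiv a'-a\bmod\nfk_2$. The matrix $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ sends $a$ to $a'$ and fixes $e_r$ for $r\ge\deg\beta$. So the terms with $r$ large cancel. A lower triangular matrix, chosen in the same way for $1/a$ and $1/a'$, deals with $-r$ large. Thus $\phi$ has finite support.

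By comparing types, a coincidence of $[e_0,a]$ with another edge of the sum, in either orientation, must come from a non-scalar $\gamma\in\GL_2(\FF_q)$ with $\gamma a\in\{a,a'\}$. Such a $\gamma$ fixes $a_\pfk$ for all $\pfk\mid\nfk_1$. It then fixes all of $\PP^1(\FF_q)$, which is impossible. Hence $\phi\ne0$, and Lemma~\ref{lem:dict} applies.
\end{proof}

In particular, $b_0(\nfk)\ge\deg\nfk+k$ whenever $\Lambda_0$ can be $k$-covered while leaving unused one prime $\pfk\mid\nfk$ of degree at least $2$. Indeed, take for $\nfk_2$ the $\pfk$-part of $\nfk$, which has at least two unit classes.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
As $t\ge q+2$, at least two prime factors of $\nfk$ have degree at least $2$. If $t>N(k)$, we leave one of them unused and spend one prime on each of the $N(k)$ points. If $t=N(k)$, then $k\ge1$. We spend two primes of degree at least $2$ on $\theta$ and $\theta+1$, and obtain $a'$ by exchanging their roles. In both cases Lemma~\ref{lem:cusp} gives $b_0(\nfk)\ge\deg\nfk+k$.

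If all prime factors have degree greater than $2k+2$, Lemma~\ref{lem:J}(1) gives $J(\nfk)\le k$, and we conclude by Proposition~\ref{prop:exact}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}]
We have just seen that $b_0(\nfk)\ge\deg\nfk$, so we may assume that $t$ is large. List the prime factors $\pfk_1,\dots,\pfk_t$ by increasing degree. There are at most $q^j$ primes of degree at most $j$, so $|\pfk_i|\ge i$.

Let $k$ be maximal with $N(k)\le t/(8\rho(\nfk))$, and put $s:=\lceil t/2\rceil$. Start with the $N(k)$ points satisfying $h_{\Lambda_0}(\xi)\le k$. For $i=1,\dots,s$, choose among the $|\pfk_i|+1$ classes modulo $\pfk_i$ one that contains the most points not yet covered. The number of points left is at most
$$N(k)\prod_{i\le s}\frac{|\pfk_i|}{|\pfk_i|+1}\le N(k)\rho(\nfk)\prod_{s<i\le t}\Big(1+\frac1i\Big)\le\frac t4\le t-s-1.$$
These can be covered one at a time without using $\pfk_t$. So $b_0(\nfk)\ge\deg\nfk+k$. Since $N(k)\asymp kq^k$ and $1\le1/\rho(\nfk)\ll\log t$, we have $q^k\asymp t/(\rho(\nfk)\log t)$, as required.
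\end{proof}

\subsection{Sieving along a line}

Fix $0<\eps<1/4$. For a large integer $k$ put
$$m:=(\tfrac12-\eps)k,\qquad M:=(1-\eps)k.$$

\begin{lem}\label{lem:sieve}
Let $k$ be large in terms of $q$ and $\eps$, and let $P$ be a product of distinct primes of degree at most $m$. There are weights $\lambda_\dfk\in\{0,\pm1\}$, for $\dfk\mid P$, with the following properties.
\begin{enumerate}
\item For $\afk\mid P$, $\sum_{\dfk\mid\afk}\lambda_\dfk\le\sum_{\dfk\mid\afk}\mu(\dfk)$.
\item If $\lambda_\dfk\ne0$ and $\dfk=\pfk_1\cdots\pfk_l$ with $\deg\pfk_1\ge\dots\ge\deg\pfk_l$, then $\deg(\pfk_1\cdots\pfk_i)+\deg\pfk_i\le M$ for all $i$.
\item If $g$ is multiplicative and $0\le g(\pfk)\le1/|\pfk|$, then $\sum_{\dfk\mid P}\lambda_\dfk g(\dfk)\gg\prod_{\pfk\mid P}(1-g(\pfk))$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Rosser--Iwaniec linear sieve over $\ZZ$ (\cite{Iw2}, \cite[Theorem~11.12 and \S12.1]{FI}) in the following form. For $d=p_1\cdots p_l$ with primes $z>p_1>\dots>p_l$, let $\lambda_d=\mu(d)$ if $p_1\cdots p_{i-1}p_i^3<D$ for all even $i\le l$, and $\lambda_d=0$ otherwise. These weights satisfy the analogue of (1). Suppose that $g$ is multiplicative, $0\le g(p)<1$, and
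\begin{equation}\label{eq:dim}
\prod_{z_1\le p<z_2}(1-g(p))^{-1}\le\frac{\log z_2}{\log z_1}\Big(1+\frac{C_0}{\log z_1}\Big)\qquad(2\le z_1<z_2).
\end{equation}
Then, for $s=\log D/\log z\in[2,4]$ and with $\gamma_0$ Euler's constant,
$$\sum_d\lambda_dg(d)\ge\Big(\frac{2\exp(\gamma_0)\log(s-1)}s-O_{C_0}\big((\log D)^{-1/6}\big)\Big)\prod_{p<z}(1-g(p)).$$

By Chebyshev's estimates there is $C=C(q)\ge1$ such that $(Cq^j,Cq^{j+1}]$ contains at least $q^j/j$ rational primes for every $j\ge1$. Attach to the primes of $A$ of degree $j$ distinct rational primes from this interval. Transport $g$ from the factors of $P$, and extend it by zero. The primes of degree $j$ contribute at most $\exp(1/j+O(q^{-j}))$ to the product in \eqref{eq:dim}, and only degrees with $\log_qz_1-O(1)\le j\le\log_qz_2$ occur. So \eqref{eq:dim} holds with $C_0=C_0(q)$.

Take $D=q^M$ and $z=2Cq^{m+1}$. As $k\to\infty$, $s$ tends to $(1-\eps)/(\frac12-\eps)\in(2,3)$, which gives (3). Property (2) holds for $i=1$ because $2m\le M$. For $i\ge2$ it follows from the defining condition at whichever of $i-1$ and $i$ is even.
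\end{proof}

The next proposition is the main step. At a given vertex, points need not be equidistributed modulo polynomials of degree close to $k$, because a single point of small height may be covered by many primes. We use the length of the line to avoid such points.

\begin{prop}\label{prop:line}
Let $k$ be large in terms of $q$ and $\eps$. For every $a\in\PP^1(A/\nfk)$, every line $\Lambda$ contains a segment $I$ of length at most $k$ such that $\gg\rho(\nfk)kq^k$ points satisfy $h_I(\xi)\le k$ and are covered by no prime of degree at most $m$.
\end{prop}

\begin{proof}
Let $P$ be the product of the prime factors of $\nfk$ of degree at most $m$. Then $\rho(P)\ge\rho(\nfk)$ and $\rho(P)\gg1/k$.

\medskip\noindent
\emph{Case 1: $\Lambda$ has a vertex of type $k$.} The types descend from $k$ to $0$ in at least one direction. After applying $\Gamma$, we may therefore assume that $\Lambda$ contains $I=(v_0,\dots,v_k)$. Write $P=P_1P_2$, where $P_1$ collects the primes with $a_\pfk=\infty$.

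Fix $y\in A_+$ prime to $P_1$, of degree $j\le\eps k$. From the polynomials $x$ with $\deg x\le k-j$, remove the class $0$ modulo each $\pfk\mid y$, and the class $a_\pfk y$ modulo each other $\pfk\mid P_2$. For a surviving $x$, the fraction $x/y$ is reduced, is covered by no factor of $P$, and has height at most $k$ at $v_{k-2j}$. Before sieving, the $x$ are exactly equidistributed modulo every polynomial of degree at most $M$. By Lemma~\ref{lem:sieve}, the number of survivors is
$$\gg\frac{q^k}{|y|}\prod_{\pfk\mid yP_2}(1-|\pfk|^{-1})\gg q^k\rho(P_2)\frac{\varphi(y)}{|y|^2}.$$
Since $\sum_{i\ge0}\varphi(\pfk^i)/|\pfk|^{2i}=1+1/|\pfk|$, we have
$$\sum_{\substack{\deg y\le\eps k\\ \gcd(y,P_1)=1}}\frac{\varphi(y)}{|y|^2}\ge\rho(P_1)\sum_{\deg y\le\eps k}\frac{\varphi(y)}{|y|^2}\gg\rho(P_1)k.$$
Summing over $y$ settles this case.

\medskip\noindent
\emph{Case 2: all vertices of $\Lambda$ have type less than $k$.} Then any $2k$ consecutive vertices include one of type $0$. Also all heights on $\Lambda$ exceed $-k$. So the vertices of $\Lambda$ at which a given point has height at most $k$ lie on a segment of length less than $4k$.

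\smallskip\noindent
\emph{Choice of the segment.} Let $\omega(\xi)$ be the sum of $1/|\pfk|$ over the primes $\pfk\mid P$ with $|\pfk|>k^{20}$ that cover $\xi$. Moving along $\Lambda$, choose $k^5$ segments $I_i$ of length $\lfloor k/2\rfloor$, each starting at a vertex of type $0$, with consecutive starting vertices between $5k$ and $7k$ apart.

Suppose that for every $i$ there is a point $\xi_i$ with $h_{I_i}(\xi_i)\le k$ and $\omega(\xi_i)>k^{-4}$. The $\xi_i$ are distinct, as the segments are more than $4k$ apart. By Lemma~\ref{lem:h}(2), at most $5k^6$ primes cover both of two given $\xi_i$. Inclusion--exclusion gives
$$1+\log k\ge\sum_{\pfk\mid P}\frac1{|\pfk|}\ge k^5\cdot k^{-4}-k^{10}\cdot5k^6\cdot k^{-20},$$
which is false for large $k$. Hence one of the segments, say $I$, satisfies
\begin{equation}\label{eq:light}
\omega(\xi)\le k^{-4}\quad\text{whenever }h_I(\xi)\le k.
\end{equation}

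\smallskip\noindent
\emph{The sieve at one vertex.} Fix $w\in I$, of type $r\le k/2$. Let $k'\in\{k-1,k\}$ have the parity of $r$. We sieve the $X:=q^{k'+1}-q^{k'-1}$ points with $h_w(\xi)=k'$. Put
$$R_\dfk:=Z_\dfk(k')-Z_\dfk(k'-2)-X/\kappa(\dfk).$$
Apply Lemma~\ref{lem:sieve} with $g=1/\kappa$. For some $c=c(q,\eps)>0$, the number of these points covered by no factor of $P$ is at least
\begin{equation}\label{eq:main}
c\,\rho(P)X-\sum_{\lambda_\dfk\ne0}|R_\dfk|.
\end{equation}
We show that the last sum is $O(q^k/k^2)$. All its terms have $\deg\dfk\le M$, so $R_\dfk\ll q^k/|\dfk|$ by Lemma~\ref{lem:count}(1). Put $\Delta:=\eps k/4$, and let $\dfk_0$ be the product of the primes $\pfk\mid\dfk$ with $|\pfk|\le k^{20}$. We split the terms into three groups.

(a) $\eta_2(\dfk)\le k-2\Delta$. By Lemma~\ref{lem:count}(2), these terms contribute
$$\ll kq^{k-\Delta}\sum_{\deg\dfk\le k}2^{t(\dfk)}/|\dfk|\ll k^3q^{k-\Delta}.$$

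(b) $\deg\dfk_0>\Delta$. Put $u:=20\log_qk$. By Rankin's trick, the sum of $1/|\dfk|$ over these terms is at most
$$(k+1)\exp(-\Delta/u)\prod_{\deg\pfk\le u}\Big(1+\frac{\exp(\deg\pfk/u)}{|\pfk|}\Big)\ll k\,u^3\exp(-\Delta/u)\ll k^{-2}.$$

(c) The remaining terms. As $\dfk_0L_{\dfk/\dfk_0}\subset L_\dfk$, we have
$$\eta_2(\dfk/\dfk_0)\ge\eta_2(\dfk)-2\deg\dfk_0>k-4\Delta=M.$$
On the other hand $\eta_2(1)=r\le M$. Order the factors of $\dfk$ as in Lemma~\ref{lem:sieve}(2). There are then $\efk=\pfk_1\cdots\pfk_{i-1}$ and $\pfk=\pfk_i$ with
$$|\pfk|>k^{20},\qquad \eta_2(\efk)\le M<\eta_2(\efk\pfk),\qquad \deg\efk+2\deg\pfk\le M.$$
Since $\eta_1(\efk\pfk)=2\deg(\efk\pfk)-\eta_2(\efk\pfk)$, we obtain
$$\eta_1(\efk\pfk)<\deg\efk\le\eta_2(\efk)\qquad\text{and}\qquad\eta_1(\efk\pfk)<\eta_1(\efk)+2\deg\pfk.$$

Let $\bb_1$ be the first vector of a basis \eqref{eq:red} of $L_\efk$, chosen once for each $\efk$, and let $\xi_\efk$ be the point it defines. By the first inequality, a vector of minimal height in $L_{\efk\pfk}$ has the form $x\bb_1$ with $0\ne x\in A$. By the second, $\deg x<\deg\pfk$. Therefore $\bb_1\in L_\pfk$. The greatest common divisor of the coordinates of $\bb_1$ divides $\efk$, so it is prime to $\pfk$. Hence $\pfk$ covers $\xi_\efk$.

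Moreover $h_w(\xi_\efk)\le\eta_1(\efk)\le k$. By \eqref{eq:light}, the sum of $1/|\dfk|$ over group (c) is at most
$$\sum_{\efk\mid P,\ \deg\efk\le k}\frac{\omega(\xi_\efk)}{|\efk|}\sum_{\deg\afk\le k}\frac1{|\afk|}\le(k+1)^2k^{-4}.$$

The three groups together contribute $O(q^k/k^2)$. As $\rho(P)\gg1/k$, the quantity \eqref{eq:main} is $\gg\rho(P)q^k$. Finally we sum over the vertices $w$ of $I$. By Lemma~\ref{lem:h}(1), a point has height $k-1$ or $k$ at no more than four of them. This gives $\gg\rho(P)kq^k$ distinct points.
\end{proof}

\subsection{Upper bounds}

Suppose that $J(\nfk)\ge k$, with $k$ large. Apply Proposition~\ref{prop:line} to a $k$-covered line, and let $U(\pfk)$ be the number of points with $h_I(\xi)\le k$ that $\pfk$ covers. Then
\begin{equation}\label{eq:U}
\rho(\nfk)kq^k\ll\sum_{\pfk\mid\nfk,\ \deg\pfk>m}U(\pfk),\qquad U(\pfk)\ll k\Big(1+\frac{q^k}{|\pfk|}\Big),
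\end{equation}
the second estimate coming from Lemma~\ref{lem:count}(1).

\begin{proof}[Proof of the first upper bound in Theorem~\ref{thm:A}]
By \eqref{eq:U}, $q^m\ll t/\rho(\nfk)\ll t\log t$. Hence $(\frac12-\eps)J(\nfk)\le\log_q(t\log t)+O(1)$. Since $\eps$ is arbitrary, Proposition~\ref{prop:exact} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, only the upper bound for large $t$ remains. Take $\eps=\delta/2$ and
$$k:=\Big\lceil\log_q\frac t{\rho(\nfk)\log t}\Big\rceil+C,$$
with an integer $C$ to be chosen. For fixed $C$ we have $k\sim\log_qt$, so $q^m\ge t^{1/2-\delta}$ when $t$ is large. Suppose that $J(\nfk)\ge k$.

By \eqref{eq:hyp}, the primes with $m<\deg\pfk\le(1+\eps)k$ contribute
$$\ll kq^{(1+\eps)k}t^{-\delta}=o(\rho(\nfk)kq^k)$$
to the sum in \eqref{eq:U}. Now let $\deg\pfk>(1+\eps)k$. If $\pfk$ covers distinct points $\xi,\xi'$ with $h_w(\xi)\le k$ and $h_{w'}(\xi')\le k$, then $d(w,w')>2\eps k$ by Lemma~\ref{lem:h}(2). As $I$ has length at most $k$, this gives $U(\pfk)\le1+1/(2\eps)$.

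For large $t$ we conclude that $\rho(\nfk)kq^k\ll t$, with a constant independent of $C$. This is false once $C$ is large in terms of $q$ and $\delta$. So $J(\nfk)<k$, and Proposition~\ref{prop:exact} applies.

For the last assertion, recall that $\frac12\log n\le t\le2\log n$ for a proportion $1-o(1)$ of the levels of degree $n$, by the Hardy--Ramanujan theorem for $A$. Put $Y:=(\frac12\log n)^{3/10}$. The average of $\sum_{\pfk\mid\nfk,\,|\pfk|>Y}1/|\pfk|$ over all levels of degree $n$ is at most $\sum_{|\pfk|>Y}|\pfk|^{-2}\ll1/Y$. So this sum exceeds $(2\log n)^{-1/5}$ only for a proportion $O((\log n)^{-1/10})$ of them.
\end{proof}

\subsection{An explicit bound}

The last assertion of Theorem~\ref{thm:A} follows from Proposition~\ref{prop:exact} and the next result, applied with $m=\lfloor\log_q\deg\nfk\rfloor$.

\begin{prop}\label{prop:explicit}
Let $m\ge0$ be an integer. If $\nfk$ has fewer than $q^{m+1}/(m+1)$ prime factors of degree greater than $m$, then $J(\nfk)\le10m-1$.
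\end{prop}

\begin{proof}
Every line can be moved by $\Gamma$ so as to pass through $v_0$. It therefore suffices to find, for each $a$, a free element of $V:=\{x\in A\mid\deg x\le5m\}$. Primes with $a_\pfk=\infty$ may be ignored. Let $P$ be the product of the other prime factors of degree at most $m$.

For $\pfk\mid P$ put $\chi_\pfk(x):=-1$ if $\pfk$ covers $x$, and $\chi_\pfk(x):=1/(|\pfk|-1)$ otherwise. For $\dfk\mid P$ put $\chi_\dfk:=\prod_{\pfk\mid\dfk}\chi_\pfk$. These functions are orthogonal on $A/P$, and $\chi_\dfk^2$ has mean $1/\varphi(\dfk)$. With all sums over divisors of $P$, set
$$\nu(x):=\sum_{R=0}^{2m}\Big(\sum_{\deg\dfk\le R}\chi_\dfk(x)\Big)^2,\qquad H:=\sum_{\deg\dfk\le2m}\frac1{\varphi(\dfk)}.$$
Only moduli of degree at most $4m$ occur when the squares are expanded. The multiples of $\pfk$ contribute at most $H/|\pfk|$ to $H$, and $\sum_{\pfk\mid P}\deg\pfk/|\pfk|\le m$. So the mean of $\nu$ on $V$ is
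$$E=\sum_{\deg\dfk\le2m}\frac{2m+1-\deg\dfk}{\varphi(\dfk)}\ge(m+1)H.$$

If $\pfk\mid P$ covers $x$, the terms $\dfk$ and $\dfk\pfk$ cancel in the inner sum. There remain only those with $\pfk\nmid\dfk$ and $R-\deg\pfk<\deg\dfk\le R$. Each $\dfk$ occurs for at most $\deg\pfk$ values of $R$, and the covered $x\in V$ are equidistributed modulo any polynomial of degree at most $4m$ prime to $\pfk$. So the sum of $\nu$ over these $x$ is at most $\#V\cdot H\deg\pfk/|\pfk|$. The factors of $P$ together account for at most $mH\#V\le\frac m{m+1}E\#V$.

If $\deg\pfk>m$, the elements of $V$ covered by $\pfk$ lie in a set $\{x_0+\pfk y\mid\deg y<4m\}$. The sum of $\nu$ over this set is $q^{4m}E=q^{-m-1}E\#V$. By hypothesis, these primes together account for less than $\frac1{m+1}E\#V$.

The sum of $\nu\ge0$ over all of $V$ is $E\#V$, so some $x\in V$ is free.
\end{proof}

\begin{rem}
This proves the predicted bound \eqref{eq:pred} whenever $t>45q$. Put $s=\lfloor(t-1)/q\rfloor$ and $m=\lfloor s/5\rfloor\ge9$. Then $t\le5(m+1)q<q^{m+1}/(m+1)$ and $10m\le2s$. We do not prove \eqref{eq:pred} in the whole range $2q<t\le45q$, and we make no claim about $\tau(\nfk)$ itself.
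\end{rem}

\section{Applications}\label{sec:app}

\subsection{The new subspace}

A cochain in $\Hcal_0(\nfk)$ is \emph{new} if it is orthogonal, for the Petersson product, to the images of all degeneracy maps from lower levels \cite[\S5.2]{AW}. The involution defined by $W$ preserves this subspace. The trace to level $\nfk/\pfk$ is adjoint to the inclusion of $\Hcal_0(\nfk/\pfk)$, so it annihilates new cochains.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\pfk$ divide $\nfk$ exactly once. The vanishing of the trace of $F_\infty$ says that $\sum_{a'}F_{a'}=0$, where $a'$ runs over the $|\pfk|+1$ elements that agree with a given $a$ modulo $\nfk/\pfk$.

Put $k:=J(\nfk^*)+1$. We claim that, for every $a$, we have $F_a(e)=0$ whenever $h_e(\xi)\le k$ for some $\xi$ covered by no factor of $\nfk^*$. We use induction on the number of primes covering $\xi$. If there are none, this is Lemma~\ref{lem:dict}. Otherwise let $\pfk$ be one of them. The trace relation gives $F_a(e)=-\sum_{a'\ne a}F_{a'}(e)$, and for each of these $a'$ one prime fewer covers $\xi$. This proves the claim.

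If $f\ne0$, the support of $F_\infty$ contains a line. By the claim, this line is $k$-covered using only the factors of $\nfk^*$, which contradicts the choice of $k$. The last assertion follows from Lemma~\ref{lem:J}(2).
\end{proof}

\subsection{Generators of the Hecke algebra}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
For both $\Hcal(\nfk)$ and $\Hcal_0(\nfk)$, the pairing $(f,T)\mapsto c_1(f|T)$ with the corresponding Hecke algebra is perfect, and $c_1(f|T_\mfk)=c_\mfk(f)$ \cite[\S5.1]{AW}. So the $T_\mfk$ with $\deg\mfk\le B$ span the algebra exactly when no nonzero $f$ has $c_\mfk(f)=0$ for all these $\mfk$.
\end{proof}

\end{document}
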